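\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{main}{Proposition}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\saw}[1]{\langle #1\rangle}

\begin{document}
\title{Elliptic islands and escaping balls in the outer billiards of all circular sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the outer billiard around a disc cut by an arbitrary chord. For every chord we prove that elliptic islands occupy a positive proportion of the plane. This was known for the semi-disc.

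Escape depends on the arithmetic of the chord. For a residual set of chords, no open set escapes to infinity. Yet if the removed arc has half-angle greater than $\beta_3\approx0.332$, an escaping ball exists outside a set of parameters of Hausdorff dimension zero. These results answer two questions of Z.~Li, the first positively and the second negatively.
\end{abstract}

\section{Introduction and background}

Let $\Gamma$ be a compact convex set in the plane. The outer billiard map $F$ reflects a point $z\notin\Gamma$ in the contact point of the supporting line from $z$ that leaves $\Gamma$ on its right. It is undefined at $z$ if this line contains a side of $\Gamma$. A point \emph{escapes} if its whole forward orbit is defined and tends to infinity. An \emph{escaping ball} is an open disc of escaping points.

By Moser \cite{Mo73} and Douady \cite{Do}, all orbits are bounded when $\partial\Gamma$ is $C^6$ and positively curved. Moser asked what happens for less regular tables. Orbits remain bounded for quasi-rational polygons \cite{VS,GS}. Unbounded orbits exist for irrational kites \cite{Sch} and for $C^1$-generic centrally symmetric strictly convex tables \cite{So}. For the semi-disc, Dolgopyat and Fayad \cite{DF} found an escaping ball.

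The work closest to ours is that of Li \cite{Li} on \emph{circular sectors}. The sector $\Gamma_\beta$ is what remains of the unit disc after an arc of angle $2\beta$ is cut off along its chord. Li proved that for the semi-disc, $\beta=\pi/2$, elliptic islands occupy a positive proportion of the plane. He also found a sequence $\beta_m\to0$ for which the escaping set has measure zero. He asked whether the islands exist for generic $\beta$ (his Question~1), and whether every $\beta\le\pi/2$ outside this sequence has an escaping ball (his Question~2).

In the first part of the paper we obtain the islands for \emph{every} $\beta\in(0,\pi)$ (Theorem~\ref{T1}). Instead of expanding the return map to high order, we shrink the plane. The return map then converges to a composition of three explicit flows, whose twist can be computed by hand. This twist does vanish for some $\beta$, as one expects in a one-parameter family \cite{Moe}, and another $\beta$ has a resonance of order four. The proof covers both situations.

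In the second part we show that the answer to Question~2 is negative: a Baire generic sector has no escaping ball (Theorem~\ref{T2}). Almost every $\beta>\beta_3$ does have one (Theorem~\ref{T3}). The leading part of the return map is a sawtooth map. That its accelerating orbits can carry open sets to infinity is the idea of \cite{DF}. De Simoi and Dolgopyat \cite{DD} applied it to Fermi--Ulam models with one singularity per period. In a sector, the ends of the arc introduce a second frequency. When it resonates with the rotation around an accelerating orbit, almost every point is eventually expelled from the neighborhood of that orbit.

\bigskip
\noindent{\bf Plan of the paper.} The results are stated in Section~\ref{results}. Section~\ref{return} describes the first return map, which is derived in Appendix~\ref{appA}. Theorem~\ref{T1} is proved in Section~\ref{islands}, apart from the twist computation in Appendix~\ref{appB}. Theorems~\ref{T2} and~\ref{T3} are proved in Section~\ref{escape}. Section~\ref{open} lists what remains open.

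\section{Notations}

We write $\saw x\in[-1,1)$ for the representative of $x$ modulo $2$, and
\[
\sigma(x)=\frac{\saw x^2}{2}-\frac16,\qquad
\sigma_1(x)=\int_0^x\sigma=\frac2{\pi^3}\sum_{l\ge1}\frac{(-1)^l}{l^3}\sin\pi lx .
\]
The chord of $\Gamma_\beta$ is horizontal, at height $y=-\cos\beta$, and $\Gamma_\beta$ lies above it. Let $\mathbf n(t)$ be the unit vector at angle $t$ from the downward vertical. The support function is $p(t)=\cos(\beta-|t|)$ for $|t|\le\beta$ and $p(t)=1$ for $\beta\le|t|\le\pi$. The width is $w(t)=p(t)+p(t+\pi)$. Put
\[
B=\int_0^\pi\frac{dt}{w^2},\qquad \mu=\frac1B\int_0^\beta\frac{dt}{w^2},\qquad
\kappa=2\sin\beta\,(1+\cos\beta),
\]
and $C=\kappa B$, $A=w(\beta)^3$. With $T=\tan(\beta/2)$ and $G=G(\beta)=T/2+T^3/6$, integration gives
\begin{align}
\beta\le\tfrac\pi2:&\quad B=2G+\frac{\pi-2\beta}4,\quad \mu=\frac GB,\quad A=8;\label{major}\\
\beta\ge\tfrac\pi2:&\quad B=\frac{8+9y}{6\sin^3\beta},\quad \mu=\frac{4+6y}{8+9y},\quad
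A=8\sin^6\beta,\quad C=\frac4{2-\mu}.\label{minor}
\end{align}
For $\beta<\pi/2$ we have
\[
dC/d\beta=\tfrac13\sin\beta(1+5\cos\beta)+(\tfrac\pi2-\beta)(1+\cos\beta)(2\cos\beta-1)>0
\]
(use $\frac\pi2-\beta\le\cot\beta$ when $\cos\beta<\frac12$). Together with \eqref{minor}, this shows that $C$ increases from $0$ to $17/6$ on $(0,\pi)$. Define $\alpha\in(0,2\pi/3)$ by $C=2-2\cos\alpha$. Li's angle $\beta_m$ is the one with $\alpha=\pi/m$. Finally set
\[
c_1=1-\mu+\mu e^{i\alpha}=\sqrt g\,e^{i(\alpha/2-\chi)},\qquad
c_2=\mu+(1-\mu)e^{i\alpha}=\sqrt g\,e^{i(\alpha/2+\chi)},
\]
where $g=1-\mu(1-\mu)C>0$ and $\tan\chi=(1-2\mu)\tan(\alpha/2)$.

\begin{lemma}\label{arith}
If $\beta<\pi/2$, then $T$ and $\mu$ are not both algebraic. For every $\beta$, the numbers $\alpha/\pi$ and $\mu$ are not both rational.
\end{lemma}
\begin{proof}
If $T$ and $\mu$ were algebraic, so would be $\pi-2\beta=4G(1/\mu-2)\neq0$ and $e^{i(\pi-2\beta)}$. This contradicts the Hermite--Lindemann theorem.

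Let $\alpha/\pi$ and $\mu$ be rational, so that $C$ is an algebraic integer. For $\beta<\pi/2$, the identity $C\mu=\frac23(1-\cos\beta)(2+\cos\beta)$ makes $T$ algebraic, which is excluded. For $\beta\ge\pi/2$, \eqref{minor} makes $C$ rational, hence an integer in $[8/3,17/6)$, which is impossible.
\end{proof}

\section{Main results}\label{results}

Let $F=F_\beta$ be the outer billiard map of $\Gamma_\beta$. A set \emph{occupies a positive proportion of the plane} if its area in $\{|z|\le R\}$ is at least $cR^2$ for some $c>0$ and all large $R$.

\subsection{Elliptic islands}

\begin{definition}[\cite{Li}]
An \emph{$(\epsilon,\delta)$-elliptic island} around an elliptic point $z$ of period $N$ is an $F^N$-invariant neighborhood of $z$ with two properties. It contains the disc of radius $\delta$ centered at $z$, and $F^N$-invariant simple closed curves fill at least the proportion $1-\epsilon$ of it.
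\end{definition}

\begin{theorem}[Islands for every sector]\label{T1}
For every $\beta\in(0,\pi)$ there are $\delta>0$, an infinite set $\cN$ of odd positive integers with bounded gaps, and elliptic points $z_N$ of period $N\in\cN$, with $|z_N|\asymp N$, such that the following holds. For every $\epsilon>0$ and all large $N\in\cN$, there is an $(\epsilon,\delta)$-elliptic island around $z_N$. The orbits of these islands occupy a positive proportion of the plane.
\end{theorem}

\subsection{Escaping balls}

\begin{theorem}[Generic absence of escaping balls]\label{T2}
For a residual set of $\beta\in(0,\pi)$, the map $F_\beta$ has no escaping ball.
\end{theorem}

The orbits of the sawtooth map can be written as the solutions of
\begin{equation}\label{saw}
x_{k+1}-(2-C)x_k+x_{k-1}=N_{k-1}-N_k
\end{equation}
with $|x_k|<1$ and odd integers $N_k$. The sequence $(N_k)$ is an \emph{accelerating itinerary} if $N_{k+q}=N_k+2d$ for some integers $q,d\ge1$. If also $x_{k+q}=x_k$, we have an \emph{accelerating orbit}.

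\begin{theorem}[Escaping balls for typical sectors]\label{T3}
There is a set $\mathcal Z\subset(0,\pi)$ of Hausdorff dimension zero such that, for $\beta\notin\mathcal Z$, the map $F_\beta$ has an escaping ball if and only if \eqref{saw} has an accelerating orbit. In that case the escaping set occupies a positive proportion of the plane. This happens for every $\beta\in(\beta_3,\pi)\setminus\mathcal Z$, where $\beta_3\approx0.332$.
\end{theorem}

\begin{remark}
It is stated in \cite[\S3.2]{Li} and \cite[\S1]{So} that the result of \cite{DF} extends to sectors close to the semi-disc. As a statement about escaping balls, this holds for almost every such sector and fails for a generic one.
\end{remark}

\section{The first return map}\label{return}

Let $\mathcal D$ be the horizontal strip spanned by $\Gamma_\beta$, with its two upper boundary rays glued by $F$. The sawtooth part of the following formula appears in \cite{DF,Li} for $\beta\le\pi/2$. We need the next term as well.

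\begin{main}\label{A}
Far from $\Gamma_\beta$ there are coordinates $(x,P)\in\mathbb R/2\mathbb Z\times[P_0,\infty)$ on $\mathcal D$, with $P\asymp|z|$ and area form $(B^{-1}+o(1))\,dx\,dP$, that have the following properties, locally uniformly in $\beta$.
\begin{enumerate}
\item The first return map is given by
\begin{equation}\label{ret}
\begin{aligned}
x'&=x+P-1+(1-\mu)f_1+\mu f_2+\cO(P^{-2}),\\
P'&=P-C\saw{x'}+f_1+f_2+\cO(P^{-2}),
\end{aligned}
\end{equation}
where $\Lambda=AB^2$ and
\[
f_1=\frac\Lambda P\,\sigma(x+\mu P),\qquad f_2=-\frac\Lambda P\,\sigma(x+(1-\mu)P-1).
\]
It is defined unless $x'$ is an odd integer. The function $x'$ is continuous in $(x,P,\beta)$, and $P'$ extends continuously to each set $\{|x'-2k|\le1\}$, $k\in\mathbb Z$.
\item The reflections leading to the return are labelled by the integers $j$ between $x$ and $x'+1$, and all points visited have norm $\asymp P$. An odd reflection is in the first vertex if $j<x+\mu P+\cO(P^{-1})$, and in the arc otherwise. An even reflection is in the arc if $j<x+(1-\mu)P+\cO(P^{-1})$, and in the second vertex otherwise.
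\item On the half-strip $0<x<1$ we have $P=B\bigl(v+w(0)^3(\frac12(1-x)^2-\frac16)/v\bigr)$, where $(x,v)$ are affine coordinates on the plane. The line $x=0$ is the upper boundary of $\mathcal D$.
\end{enumerate}
\end{main}

By property 2, a point at level $P$ has $\asymp P$ iterates before it returns, and distinct points have disjoint sets of such iterates. Since $F$ preserves area, we obtain:
\begin{itemize}
\item[$(*)$] if a subset of $\mathcal D$ has area at least $cR$ in $\{P\le R\}$ for all large $R$, then its orbit occupies a positive proportion of the plane.
\end{itemize}

Along an orbit $(x_k,P_k)$ of \eqref{ret} we take $|x_k|<1$. Its \emph{itinerary} consists of the odd integers $N_k$ defined by $x_k'=x_{k+1}+N_k-1$. Then $P_k=N_k+x_{k+1}-x_k+\cO(P_k^{-1})$, and \eqref{saw} holds up to $\cO(P_k^{-1})$.

Let $\hat x_k$ be any bounded real solution of \eqref{saw} with the same $N_k$, and put
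\[
\hat P_k=N_k+\hat x_{k+1}-\hat x_k,\qquad \theta_k=\hat x_k+\mu\hat P_k,\qquad
\theta_k'=\hat x_k+(1-\mu)\hat P_k-1 .
\]
Define $Z_k\in\mathbb C$ by $x_k-\hat x_k=\Re Z_k$ and $P_k-\hat P_k=\Re((e^{i\alpha}-1)Z_k)$. Up to $\cO(P^{-2})$, the map \eqref{ret} is the displacement by $f_1(-\mu,1)+f_2(\mu-1,1)$ followed by the sawtooth map. The latter multiplies $Z$ by $e^{i\alpha}$. Hence
\begin{multline}\label{Z}
Z_{k+1}=e^{i\alpha}\Bigl[Z_k-\frac{i\Lambda}{\hat P_k\sin\alpha}
\Bigl(\bar c_1\sigma(\theta_k+\Re c_1Z_k)\\
-\bar c_2\sigma(\theta_k'+\Re c_2Z_k)\Bigr)\Bigr]+\cO(\hat P_k^{-2}).
\end{multline}

\section{Proof of Theorem \ref{T1}}\label{islands}

Write $\Phi_H$ for the time-one map of a Hamiltonian $H$. Consider an elliptic fixed point of an area-preserving map, with multiplier not a cube root of unity. After a symplectic change of variables, the $3$-jet of the map is that of $R\circ\Phi_H$, where $R$ is a rotation and $H$ is a quartic form in $Z,\bar Z$. We call the coefficient of $|Z|^4$ in $H$ the \emph{twist}.

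\begin{main}\label{B}
For every $\beta$ there are $r>0$, an integer $\ell\ge1$ and an infinite set $\cN$ of odd integers with bounded gaps such that, for $N\in\cN$ and $\eps=B/N$, the following holds. There is a point $z_N$ of period $N$ with coordinates $(0,N)+\cO(\eps)$, and
\[
F^N(z_N+z)=z_N+\eps^{-1}f_N(\eps z)\qquad(|z|<r).
\]
The maps $f_N$ are area-preserving, real analytic, and uniformly bounded on a fixed complex ball around $0$. Their multipliers $e^{\pm i\alpha_N}$ and twists $\Omega_N$ at $0$ satisfy
\[
|\alpha_N-\alpha|\asymp\eps,\qquad |\Omega_N|\ge\eps^\ell .
\]
\end{main}

We use the KAM theorem for small twists (\cite{Mo62}; see \cite[\S6.3]{AKN} for the measure estimate). Let $\omega$ be real analytic on a compact interval, with $\omega'\ne0$. Consider real analytic exact area-preserving maps
\[
(\theta,I)\mapsto(\theta+a+\lambda\omega(I),I)+\lambda E(\theta,I),\qquad a\in\mathbb R,\quad 0<\lambda\le1 .
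\]
As $E\to0$ on a fixed complex neighborhood of the annulus, invariant curves close to the circles $I=\mathrm{const}$ fill a proportion of the annulus that tends to $1$, uniformly in $a$ and $\lambda$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $M=\ell+3$, and let $R$ be the rotation by $\alpha_N$. Since $0<\alpha<2\pi/3$, uniformly bounded symplectic changes turn the linear part of $f_N$ into $R$ and remove its quadratic terms. Magnifying by $\eps^{-1}$, we get the map
\[
R\circ\Phi_H+\cO(\eps^M)
\]
on any fixed complex ball. Here $H=\cO(\eps^2)$ is a polynomial of bounded degree with no terms of degree below four. Its $|Z|^4$ coefficient is $\eps^2\Omega_N$.

For each fixed $j\neq0$ we have $|e^{ij\alpha_N}-1|\ge c(j)\eps$ for large $N$, whether or not $e^{ij\alpha}=1$. Suppose that the non-radial part $\tilde H$ of $H$ is $\cO(\eps^k)$, with $k\ge2$. Then $K\circ R-K=\tilde H$ has a polynomial solution $K=\cO(\eps^{k-1})$. Conjugation by $\Phi_K$ replaces $\Phi_H$ by $\Phi_{K\circ R}^{-1}\circ\Phi_H\circ\Phi_K$.

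By the Campbell--Hausdorff formula, truncated at $\cO(\eps^M)$, the new Hamiltonian is $H-\tilde H$ plus finitely many iterated brackets. These have degree at least six. They are $\cO(\eps^{k+1})$, because $H=\cO(\eps^2)$ and $\{K,K\circ R\}=\{K,\tilde H\}$. After finitely many steps the map becomes
\[
R\circ\Phi_h+\cO(\eps^M),
\]
where $h$ is a polynomial of bounded degree in $I=|Z|^2/2$, starting with $\eps^2\Omega_N|Z|^4$.

Let $\lambda$ be the largest modulus of a coefficient of $h$. Then $\eps^{\ell+2}\le\lambda=\cO(\eps^2)$, so the remainder is $o(\lambda)$. Every sequence of $N$ has a subsequence along which $h/\lambda$ tends to a polynomial $h_\infty$ with $h_\infty''\not\equiv0$. Fix a disc around $0$ on which our map represents $F^N$. Apply the KAM theorem, with $\omega=h_\infty'$, to closed annuli in this disc that avoid the finitely many zeros of $h_\infty''$. It follows that invariant curves fill a proportion of the disc that tends to $1$ as $N\to\infty$.

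The interior of an invariant curve near the boundary of the disc is the required island. At this scale the changes of variables are bounded linear maps up to $\cO(\eps)$, so the island contains a disc of fixed radius $\delta$. The last assertion follows from $(*)$.
\end{proof}

The rest of this section proves Proposition~\ref{B}.

\subsection{Shrinking the plane}

Fix a compact set $\Xi\subset(-1,1)\setminus\{0\}$. Let $N$ be a large odd integer with $\xi=\saw{\mu N}\in\Xi$. Then $\mu N$ stays away from the odd integers and $(1-\mu)N$ from the even ones. By Proposition~\ref{A}(2), all points in a disc of fixed radius around $(0,N)$ undergo the same reflections $j=1,\dots,N$. (The part of this disc above $\mathcal D$ is the image of a set with $x<0$ under the reflection $j=0$.)

Group the reflections in pairs $(2i-1,2i)$, leaving out the last one. The odd reflection changes type after $k_1$ pairs and the even one after $k_2$ pairs, where
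\[
2k_1=\mu N-\xi,\qquad 2k_2=N-1-2k_1 .
\]
So there are three blocks of identical pairs, containing $\nu N$, $(1-2\nu)N-1$ and $\nu N$ reflections, with $\nu=2\min(k_1,k_2)/N$. We have $\nu\to\nu_0=\min(\mu,1-\mu)$. More precisely,
\begin{equation}\label{nu}
\nu=\nu_0-\xi/N\quad(\beta<\pi/2),\qquad \nu=\nu_0+(\xi-1)/N\quad(\beta>\pi/2).
\end{equation}

After the $j$-th reflection use the variable $\zeta=(-1)^j\eps z$, and write $\zeta=|\zeta|\,\mathbf n'(t)$. The contact point on the unit circle is $(\pm\eps\zeta\pm\zeta^\perp\sqrt{|\zeta|^2-\eps^2})/|\zeta|^2$. So each type of reflection is analytic in $(\zeta,\eps)$ near $\eps=0$. The contact point with normal $\mathbf n$ is $p\mathbf n+p'\mathbf n'$. Therefore a pair from the $i$-th block acts by
\[
\zeta\mapsto\zeta-2\eps(w_i\mathbf n+w_i'\mathbf n')+\cO(\eps^2),
\]
where the $w_i$ are the analytic pieces of the width:
\[
w_1(t)=1+\cos(\beta-t),\quad
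w_2(t)=\begin{cases}2,&\beta\le\pi/2,\\ 2\sin\beta\sin t,&\beta>\pi/2,\end{cases}\quad
w_3(t)=w_1(\pi-t).
\]
(For $\beta=\pi/2$ the middle block has at most one pair, and its form is irrelevant.) Let $\varphi_i$ be the flow of $-(w_i\mathbf n+w_i'\mathbf n')$. It preserves $J=|\zeta|w_i(t)$, and it increases $\int^t w_i^{-2}$ at the rate $1/J$. Put
\[
\cM_\nu=-\varphi_3^{\nu B}\circ\varphi_2^{(1-2\nu)B}\circ\varphi_1^{\nu B}.
\]
The point $\zeta_*$ with $t=0$ and $J=1$ is fixed by $\cM_{\nu_0}$. It is the limit of the shrunken points $(0,N)$.

An analytic family of maps $\mathrm{id}+\cO(\eps)$ agrees, up to $\cO(\eps^{M+1})$, with the time-$\eps$ map of an analytic vector field that is polynomial in $\eps$ \cite[Ch.~IX]{HLW}. Here $M$ is arbitrary. Apply this to the three blocks and add the errors by Gronwall's inequality. On a fixed complex ball around $\zeta_*$, the shrunken composition of our $N$ reflections equals
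\begin{equation}\label{exp}
\cM^{(M)}(\zeta,\nu,\eps)+\cO(\eps^M),\qquad \cM^{(M)}(\cdot,\nu,0)=\cM_\nu,
\end{equation}
where $\cM^{(M)}$ is analytic in all its variables. For $\beta=\pi/2$ we only use $M=1$.

\subsection{The periodic points and their twist}

Return to the original scale, and extend $(x,P)$ analytically across $x=0$ by Proposition~\ref{A}(3). By \eqref{exp} and the Cauchy estimates, $F^N$ differs near $(0,N)$ from its Taylor polynomial of degree two by $\cO(N^{-2})$, in the $C^1$ norm.

Now use \eqref{Z} with $\hat x_k=0$ and $\hat P_k=N$, so that $\theta_k\equiv\xi$ and $\theta_k'\equiv-\xi$ modulo $2$. Its right side is also a polynomial of degree two for small $Z$, up to $\cO(N^{-2})$. It describes $F^N$ on a fixed open set, where $x>0$ both before and after the return. So the coefficients of the two polynomials agree up to $\cO(N^{-2})$.

Hence $F^N$ has a fixed point $z_N$ at distance $\cO(1/N)$ from $(0,N)$. Since $\sigma'(\pm\xi)=\pm\xi$,
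\[
\operatorname{tr}DF^N(z_N)=2\cos\alpha+\frac{2\Lambda g\,\xi}{N}+\cO(N^{-2}).
\]
As $0\notin\Xi$, this gives $|\alpha_N-\alpha|\asymp\eps$. We take for $f_N$ the map \eqref{exp}, centered at its fixed point.

It remains to choose $\Xi$. The fixed point $\zeta_*$ has multipliers $e^{\pm i\alpha}$, so it continues analytically in $\nu$. Let $\Omega(\nu)$ be the twist of $\cM_\nu$ at this point. The next lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{twist}
If $\Omega(\nu_0)=0$, then $\mu$ is irrational and $\Omega(\nu)$ does not vanish identically near $\nu_0$.
\end{lemma}

Suppose that $\Omega(\nu_0)\ne0$. Let $\Xi\subset(0,1)$ be a neighborhood of $\mu$. The odd $N$ with $\saw{\mu N}\in\Xi$ have bounded gaps, because circle rotations are uniformly recurrent. Along them $\Omega_N\to\Omega(\nu_0)$, and we are done.

Otherwise $\mu$ is irrational, so $\beta\neq\pi/2$, and $\Omega$ has a zero of finite order $k$ at $\nu_0$. By \eqref{exp}, $\Omega_N$ is an analytic function of $(\nu,\eps)$ up to $\cO(\eps^{k+1})$. Substituting \eqref{nu} gives
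\[
\Omega_N=\sum_{i=0}^kN^{-i}\,\Pi_i(\xi)+\cO(N^{-k-1}),
\]
where the $\Pi_i$ are polynomials. The coefficient of $\xi^k$ in $\Pi_k$ is $\pm\Omega^{(k)}(\nu_0)/k!\ne0$. Take the first $\Pi_i$ that is not identically zero, and an interval $\Xi\subset(0,1)$ free of its roots. Then $|\Omega_N|\ge cN^{-k}$ for large $N$ with $\saw{\mu N}\in\Xi$. Since $\mu$ is irrational, these odd $N$ again have bounded gaps. This proves Proposition~\ref{B}. \qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{escape}

Fix a compact interval $\mathcal I\subset(0,\pi)$, and a value $P_0$ that works for all $\beta\in\mathcal I$. Let $\mathbf N=(N_k)_{k\ge0}$ be an accelerating itinerary. Denote by $K_\beta(\mathbf N)$ the set of points $(x,P)$ whose forward orbit stays in $\{P\ge P_0\}$ and has itinerary $\mathbf N$. In this definition we allow $|x_k|=1$ and use the continuous extensions in Proposition~\ref{A}(1). This adds only a null set.

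\begin{main}\label{C}
If $F_\beta$ has an escaping ball, then \eqref{saw} has an accelerating orbit, and $\Leb K_\beta(\mathbf N)>0$ for some accelerating itinerary $\mathbf N$.
\end{main}

\begin{main}\label{D}
For every accelerating itinerary $\mathbf N$, the set of $\beta$ with $\Leb K_\beta(\mathbf N)=0$ is dense in $\mathcal I$.
\end{main}

\begin{proof}[Proof of Theorem \ref{T2}]
The set of $(x,P,\beta)$ with $\beta\in\mathcal I$ and $(x,P)\in K_\beta(\mathbf N)$ is compact. So $\Leb K_\beta(\mathbf N)$ is upper semicontinuous in $\beta$, and its zero set is a $G_\delta$. This set is dense by Proposition~\ref{D}. Intersect these sets over the countably many $\mathbf N$, and apply Proposition~\ref{C}. The angles with an escaping ball form a meagre subset of each $\mathcal I$.
\end{proof}

\subsection{Proof of Proposition \ref{C}}

All iterates of $F$ are continuous on an escaping ball. By Baire's theorem, a smaller ball has all its iterates, from some time on, outside any prescribed large disc. So there is a connected open set $U\subset\mathcal D$ of escaping points whose returns stay in $\{P\ge P_0\}$. Each $x_k'$ is continuous on $U$ and is never an odd integer. Hence all points of $U$ share one itinerary $(N_k)$, and $N_k\to\infty$.

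The sequence $s_k=N_{k-1}-N_k$ is bounded. Let $\mathcal S$ be the set of two-sided sequences that are limits of its shifts as $k\to\infty$. For $s\in\mathcal S$, consider the two-sided solutions of \eqref{saw} with right side $s$ and all $|x_k|\le1$. Their initial data $(x_0,x_1-x_0)$ form a compact convex set $\mathcal Q(s)$.

The sets $U_k=\{(x_k,P_k-N_k)\}$ obtained from $U$ are uniformly bounded and have area at least some $a>0$. Along a sequence of shifts converging to $s$, they eventually lie in any given neighborhood of $\mathcal Q(s)$. Hence $\Leb\mathcal Q(s)\ge a$.

At an interior point of $\mathcal Q(s)$ all $|x_k|<1$. Then \eqref{saw} determines the even integers $s_k$ one after another. So the sets $\mathcal Q(s)$ have disjoint interiors. They lie in a bounded region, and therefore $\mathcal S$ is finite.

Choose $L$ such that distinct elements of $\mathcal S$ differ on $[-L,L]$. For large $k$, the window of $(s_k)$ of radius $L+1$ around $k$ agrees with an element of $\mathcal S$. The element for $k+1$ must be the shift of the element for $k$. Thus $(s_k)$ is eventually periodic, say with period $q$. Since $N_k\to\infty$, a tail $\mathbf N$ of $(N_k)$ is accelerating, and $K_\beta(\mathbf N)$ contains an image of $U$.

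Finally, for $s\in\mathcal S$, the affine map given by $q$ steps of \eqref{saw} preserves $\mathcal Q(s)$. It fixes the centroid, which is an interior point. This is an accelerating orbit. \qed

\subsection{Averaging along an accelerating itinerary}

Let $N_{k+q}=N_k+2d$, and let $\hat x_k$ be a $q$-periodic real solution of \eqref{saw}. Then $\hat P_{nq+k}=\hat P_k+2dn$ and, modulo $2$,
\[
\theta_{nq+k}\equiv\theta_k+2\mu dn,\qquad \theta'_{nq+k}\equiv\theta'_k-2\mu dn .
\]
For an orbit with this itinerary put $Y_n=e^{-inq\alpha}Z_{nq}$. Composing $q$ steps of \eqref{Z} gives
\begin{equation}\label{Y}
Y_{n+1}=Y_n+\frac1nV(Y_n,n\omega)+\cO(n^{-2}),\qquad
V=\frac{i\Lambda}{d\sin\alpha}\frac{\partial H}{\partial\bar Y},
\end{equation}
where $\omega=(2\pi\mu d,\,q\alpha)\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ and
\begin{multline*}
H(Y,\phi)=-\sum_{k=0}^{q-1}\Bigl[\sigma_1\Bigl(\theta_k+\frac{\phi_1}\pi+\Re\bigl(c_1e^{i(k\alpha+\phi_2)}Y\bigr)\Bigr)\\
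+\sigma_1\Bigl(-\theta'_k+\frac{\phi_1}\pi-\Re\bigl(c_2e^{i(k\alpha+\phi_2)}Y\bigr)\Bigr)\Bigr].
\end{multline*}
For a function $u(Y,\phi)$, let $u^*(Y)$ be its average in $\phi$ over the closure of $\mathbb Z\omega$.

\begin{lemma}\label{avg}
Let $u$ be Lipschitz on the product of a closed disc and $\mathbb T^2$. Let $Y_n$, $n_0\le n\le n_1$, lie in the disc, with $Y_{n+1}-Y_n=\cO(1/n)$. Then
\[
\sum_{n=n_0}^{n_1}\frac{u(Y_n,n\omega)-u^*(Y_n)}n
\]
is $o(\log n_1)$ as $n_1\to\infty$. If $\omega/2\pi$ is Diophantine, it is $\cO(n_0^{-\gamma})$ for some $\gamma>0$. Both bounds are uniform over such sequences.
\end{lemma}
\begin{proof}
Let $e(L)$ be the supremum, over $Y$, of the moduli of the means of $(u-u^*)(Y,n\omega)$ over $L$ consecutive $n$. By unique ergodicity $e(L)\to0$. Freezing $Y$ and $1/n$, we see that a block of length $L\le n$ starting at $n$ contributes $\frac Ln\,\cO(e(L)+L/n)$. Blocks of a large fixed length give the first bound.

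In the Diophantine case $e(L)$ decays like a power of $L$. To see this, replace $u$ by a Fej\'er sum whose degree is a small power of $L$, and sum the geometric series. Blocks of length $\lfloor\sqrt n\rfloor$ then give the second bound.
\end{proof}

\subsection{Proof of Proposition \ref{D}}

\emph{Step 1. Choice of a resonant angle.} On each of the intervals $(0,\pi/2)$ and $(\pi/2,\pi)$ we may use $\alpha$ as an analytic parameter. On neither is $\chi$ an affine function of $\alpha$. On the first, $\chi$ is positive and tends to $0$ at both ends. On the second, \eqref{minor} gives
\[
\tan\chi=2\cot(\alpha/2)-\tan(\alpha/2).
\]
Continued to $\alpha\in(0,\pi)$, this $\chi$ runs from $\pi/2$ to $-\pi/2$ and does not vanish at the midpoint.

So the angles $\beta_0\ne\pi/2$ with $e^{iq\alpha}\ne1$ and $2\,d\chi/d\alpha\notin\mathbb Z$ are dense. It suffices to approximate such a $\beta_0$. Near it, \eqref{saw} has a unique $q$-periodic real solution $\hat x_k$, which is continuous in $\beta$. Hence there is $\rho$ such that $|Y_n|\le\rho$ on $K_\beta(\mathbf N)$, for all $n$ and all $\beta$ near $\beta_0$.

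For an integer $r$ put $\varpi=e^{2\pi i(r-\mu d)/q}$ and
\[
S_1=\sum_{k=0}^{q-1}\varpi^ke^{i\pi\theta_k},\qquad S_2=\sum_{k=0}^{q-1}\varpi^ke^{-i\pi\theta'_k}.
\]
As a function of $r$, the sum $S_1$ is the discrete Fourier transform of a nonzero vector. Fix $r$ with $S_1(\beta_0)\ne0$. For large $j$ consider the equation
\begin{equation}\label{res}
e^{ij\alpha}=\varpi .
\end{equation}
Near $\beta_0$ its solutions are spaced by $(2\pi+o(1))/j$ in the variable $\alpha$. Take two consecutive solutions next to $\beta_0$. The ratio of the two values of $(-e^{2i\chi})^j$ tends to $\exp(4\pi i\,d\chi/d\alpha)\ne1$. So at one of the two solutions
\[
S=S_1+(-e^{2i\chi})^jS_2\quad\text{satisfies}\quad |S|\ge c>0,
\]
with $c$ independent of $j$. Let $\beta$ be this solution. It tends to $\beta_0$ as $j\to\infty$.

By \eqref{res}, $\omega_1+j\omega_2\in2\pi\mathbb Z$. If $\alpha/\pi$ were rational, $\mu$ would be rational too, contrary to Lemma~\ref{arith}. So the closure of $\mathbb Z\omega$ is exactly the circle $\{(-j\phi,\phi)\}$.

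\medskip
\emph{Step 2. The averaged field.} Consider the Bessel integrals
\[
E_k(\zeta)=\frac1{2\pi}\int_0^{2\pi}e^{i\Re(\zeta e^{i\phi})-ik\phi}\,d\phi .
\]
They satisfy $\partial_\zeta E_k=\frac i2E_{k-1}$, $\partial_{\bar\zeta}E_k=\frac i2E_{k+1}$ and $|E_k|\le|\zeta/2|^k/k!$. For bounded $\zeta$, also $E_k=(1+\cO(1/k))(i\zeta/2)^k/k!$. The Fourier series of $\sigma_1$ gives
\begin{multline*}
H^*(Y)=\frac2{\pi^3}\sum_{l\ge1}\frac{(-1)^{l+1}}{l^3}\Im\sum_{k=0}^{q-1}
\Bigl[e^{i\pi l\theta_k}E_{lj}(\pi lc_1e^{ik\alpha}Y)\\
+e^{-i\pi l\theta_k'}E_{lj}(-\pi lc_2e^{ik\alpha}Y)\Bigr].
\end{multline*}
The leading monomial of the term $l=1$ is $\Im(bY^j)$, where
\[
b=\frac2{\pi^3}\frac{(i\pi c_1/2)^j}{j!}\,S .
\]
Let $|Y|\le\rho$. Since $|S|\ge c$, the rest of the term $l=1$ has gradient $\cO(1/j)\cdot j|b||Y|^{j-1}$. By $k!\ge(k/e)^k$, the terms $l\ge2$ together have gradient $\cO((c'|Y|/j)^{2j-1})$, with $c'$ independent of $j$. This is $o(j|b||Y|^{j-1})$ as $j\to\infty$. Therefore, uniformly on the disc,
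\[
V^*(Y)=-\frac{\Lambda}{2d\sin\alpha}\,\overline{jbY^{j-1}}\,(1+o(1)).
\]
Fix a large $j$ and put $W(Y)=\Re(bY^j)$. Then for some $c''>0$,
\begin{equation}\label{lyap}
dW(V^*)\le-c''|Y|^{2j-2}\qquad(|Y|\le\rho).
\end{equation}

\medskip
\emph{Step 3. The area.} Along orbits from $K_\beta(\mathbf N)$ the numbers $W(Y_n)$ are bounded. By \eqref{Y},
\[
W(Y_{n+1})-W(Y_n)=n^{-1}dW(V)(Y_n,n\omega)+\cO(n^{-2}).
\]
Sum this, and apply Lemma~\ref{avg} and \eqref{lyap}. Uniformly on $K_\beta(\mathbf N)$,
\begin{equation}\label{small}
\sum_{n=1}^{n_1}\frac{|Y_n|^{2j-2}}n=o(\log n_1).
\end{equation}
Suppose that $\Leb K_\beta(\mathbf N)>0$. The map $(x_0,P_0)\mapsto Y_n$ is injective and distorts area by a factor bounded independently of $n$. So the integral of $|Y_n|^{2j-2}$ over $K_\beta(\mathbf N)$ is bounded below by a positive constant. Integrating \eqref{small} gives a contradiction. \qed

\subsection{Proof of Theorem \ref{T3}}

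Let $\mathcal Z$ be the set of $\beta$ for which $(\alpha/2\pi,\mu)$ is not Diophantine. For such $\beta$ and every $\tau$, the inequality
\begin{equation}\label{liou}
|k_1\alpha/2\pi+k_2\mu-l|<|k|^{-\tau}
\end{equation}
has infinitely many integer solutions $(k,l)$.

The function $\mu(\alpha)$ is not affine on either interval of analyticity. Indeed $\mu\sim\alpha^2/\pi^2$ as $\beta\to0$, and $\mu=1-\cot^2(\alpha/2)$ for $\beta>\pi/2$. Apart from a countable set, the parameters are therefore covered by countably many compact intervals on which $\mu''(\alpha)\ne0$. On each of these, \eqref{liou} defines at most two intervals, of length $\cO(|k|^{-\tau/2})$. Only $\cO(|k|)$ values of $l$ occur for each $k$. Since $\tau$ is arbitrary, $\mathcal Z$ has Hausdorff dimension zero.

An escaping ball yields an accelerating orbit by Proposition~\ref{C}. Conversely, let $\beta\notin\mathcal Z$ and let $\hat x_k$ be an accelerating orbit. Then $\omega/2\pi$ is Diophantine. Also $V^*=0$, because $\sigma_1$ has mean zero. Choose $r>0$ with $|\hat x_k|+2r<1$ for all $k$.

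Start at time $n_0q$, with $n_0$ large and $|Y_{n_0}|<r/2$. As long as $|Y_n|\le r$, the orbit follows the itinerary of $\hat x$ for the next $q$ returns. Then \eqref{Y} and Lemma~\ref{avg} give
\[
|Y_{n+1}-Y_{n_0}|=\cO(n_0^{-\gamma}+n_0^{-1})<r/2 .
\]
By induction the orbit follows the itinerary forever, so it escapes. Thus discs of a fixed radius around $(\hat x_0,\hat P_0+2dn_0)$ escape for all large $n_0$, and $(*)$ applies.

It remains to exhibit accelerating orbits for $\beta>\beta_3$, that is, for $C>1$. Orbits of period one and three in the following ranges are recorded in \cite[\S2]{DD}. For $C>2$ take $x_k=-2/C$ and $N_k-N_{k-1}=2$. For $1<C<2$ take the sequence of period three with
\[
x_1=x_2=-\frac2{C(3-C)},\qquad x_0=(1-C)x_1 .
\]
It solves \eqref{saw} with right side $-2,0,0$, and $|x_k|<1$ because $C(3-C)>2$. The value $C=2$ has $\alpha=\pi/2$, so the corresponding $\beta$ lies in $\mathcal Z$. \qed

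\section{Conclusion and further open questions}\label{open}

Every circular sector has elliptic islands on a positive proportion of the plane. For almost every $\beta>\beta_3$ they coexist with an escaping set of positive proportion. For generic $\beta$ the escaping set has empty interior. Two problems are not settled here. First, Theorem~\ref{T2} does not exclude an escaping set of positive measure made of orbits with aperiodic itineraries.

\begin{question}
Does the escaping set have measure zero for generic $\beta$?
\end{question}

Second, for typical $\beta<\beta_3$, Theorem~\ref{T3} only reduces the existence of an escaping ball to a property of the sawtooth map. De Simoi and Dolgopyat \cite{DD} expect accelerating orbits for arbitrarily small $C$, and report one numerically at $C\approx0.09$.

\begin{question}
Does \eqref{saw} have an accelerating orbit for almost every $C\in(0,1)$?
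\end{question}

\appendix
\section{Proof of Proposition \ref{A}}\label{appA}

We use a two-wall form of Boyland's correspondence with an impact oscillator \cite[\S7]{Bo}, and the time change familiar from Fermi--Ulam models \cite{Zh,DD}.

\medskip
\emph{Step 1. A particle between two walls.} For $z\notin\Gamma_\beta$, the function $X(t)=z\cdot\mathbf n(t)$ solves $X''+X=0$. It lies between the walls $-p(t+\pi)$ and $p(t)$ exactly when the line through $z$ with normal $\mathbf n(t)$ meets $\Gamma_\beta$. These $t$ form an interval modulo $\pi$, whose ends give the two supporting lines from $z$. We orient $t$ so that $F$ uses the right end.

At the upper wall the contact point is $p\mathbf n+p'\mathbf n'$. So $F$ keeps $X$ and replaces $X'$ by $2p'-X'$, which is an elastic reflection. The same holds at the lower wall. An orbit of $F$ is thus a trajectory bouncing between the walls. Its visits to $\mathcal D$ are its states at the times $t\in\pi\mathbb Z$.

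\medskip
\emph{Step 2. Fixing the walls.} Put $\eta=(X+p(t+\pi))/w\in[0,1]$. Let a dot denote $d/d\tau$, where $d\tau=dt/w^2$. For $0<t<\pi$, differentiation gives
\[
\ddot\eta=-a\eta+b(1-\eta),\qquad a=w^3\mathbf 1_{t>\beta},\quad b=w^3\mathbf 1_{t<\pi-\beta}.
\]
The two indicators are the values of $p+p''$ at $t$ and at $t+\pi$. At a wall, $\dot\eta$ changes sign. At $t=\pi$ the slope of $p(t+\pi)$ jumps by $2\sin\beta$, so $\dot\eta$ jumps by $\kappa(1-\eta)$. The orbit is undefined exactly when $\eta=0$ at that moment.

For fast trajectories write $\eta=|\saw x|$, with $x$ increasing, and let $v=\dot x$. Reflections occur when $x$ is an integer, and
\[
\dot v=-a\saw x-b\saw{x-1}.
\]
At $t=\pi$ the velocity $v$ jumps by $-\kappa\saw{x-1}$. Replacing $t$ by $t-\pi$ exchanges the walls, so it replaces $x$ by $x-1$. At $t=0^+$ the pair $(x,v)$ is an area-preserving affine function of $z$ on each half of $\mathcal D$. Throughout the passage, $v\asymp|z|$.

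\medskip
\emph{Step 3. Averaging.} Let $J=v+(a\sigma(x)+b\sigma(x-1))/v$. Away from $t=\beta$, $\pi-\beta$ and $\pi$,
\begin{align*}
\frac d{d\tau}\Bigl(J-\frac{\dot a\sigma_1(x)+\dot b\sigma_1(x-1)}{v^2}\Bigr)&=\cO(v^{-2}),\\
\frac d{d\tau}\Bigl(x+\frac{a\sigma_1(x)+b\sigma_1(x-1)}{v^2}\Bigr)&=J+\cO(v^{-2}).
\end{align*}
So, up to $\cO(v^{-2})$, the function $J$ is constant between these times and $x$ moves with speed $J$. To the same accuracy, $J$ jumps
\begin{itemize}
\item by $A\sigma(x)/J$ at $\tau=\mu B$, where $t=\beta$;
\item by $-A\sigma(x-1)/J$ at $\tau=(1-\mu)B$, where $t=\pi-\beta$;
\item by $-\kappa\saw{x-1}$ at $\tau=B$, where $t=\pi$.
\end{itemize}
With $P=BJ$ at $t=0^+$, this gives \eqref{ret} and property 3. Odd integers correspond to the wall $p(t)$, which comes from a vertex for $t<\beta$. Even integers correspond to the other wall, which comes from a vertex for $t>\pi-\beta$. This gives property 2. The continuity assertions hold because fast trajectories cross the integers transversally. \qed

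\section{Proof of Lemma \ref{twist}}\label{appB}

\subsection{The twist at $\nu_0$}

Fix one of the functions $w_i$, written $w$, and an angle $t_0$. Near the point $t=t_0$, $J=1$, use the area-preserving coordinates
\[
I=J-1,\qquad \psi=-J\int_{t_0}^tw^{-2}.
\]
Flowing for the time $h=\int_{t_0}^{t_1}w^{-2}$ and moving the base angle to $t_1$ gives exactly the shear $(\psi,I)\mapsto(\psi+hI,I)$.

To pass from one $w_i$ to the next at $t_0$, note that $\eta=\zeta\cdot\mathbf n/w$ solves $\ddot\eta=-Q\eta$, where $Q=w^3(w+w'')$. This solution vanishes at the angle $t$, with velocity $J$. By Taylor's formula, its values at $t_0$ are
\[
\eta=\psi-\tfrac16Q\psi^3,\qquad \dot\eta=1+I-\tfrac12Q(1-I)\psi^2+\tfrac16\dot Q\psi^3,
\]
up to terms of degree four. Write $[\,\cdot\,]$ for jumps at $t_0$. If $w$ is continuous there, then $[\eta]=0$ and $[\dot\eta]=-w[w']\eta$. We take $\{\psi,I\}=1$. Up to terms of degree four, the change of coordinates is as follows.
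\begin{itemize}
\item[(a)] If $[w']=0$, it is the time-one map of $-\frac16[Q](1-I)\psi^3+\frac1{24}[\dot Q]\psi^4$.
\item[(b)] If $w+w''=1$ on both sides and $w[w']=k$, then $[\dot Q]=3kw^3$. The change is $I\mapsto I-k\psi$, composed with the time-one map of $-\frac1{24}kw^3\psi^4$.
\end{itemize}
For $\cM_{\nu_0}$, case (a) occurs at $t=\beta$ with $[Q]=A$, and at $t=\pi-\beta$ with $[Q]=-A$. Both times $[\dot Q]=A':=3w(\beta)^4w'(\beta)$. Case (b) occurs at $t=\pi$, with $k=\kappa$.

At $t=0$ put $\psi=\Re Z$ and $BI=\Re((e^{i\alpha}-1)Z)$, so that $\{Z,\bar Z\}=2iB/\sin\alpha$. Let $u_i=\Re(c_iZ)$ and $m=1-2\mu$. The $3$-jet of $\cM_{\nu_0}$ is that of $R\circ\Phi_{H_3+H_4}$, where $RZ=e^{i\alpha}Z$ and
\begin{align*}
H_3&=-\tfrac A6(u_1^3-u_2^3),\\
H_4&=\tfrac A6I(u_1^3-u_2^3)+\tfrac{A'}{24}(u_1^4+u_2^4)
-\tfrac{\kappa w(0)^3}{24}(\Re e^{i\alpha}Z)^4+\tfrac{A^2B|m|}8u_1^2u_2^2 .
\end{align*}
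The last term is half the Poisson bracket of the two cubic Hamiltonians. The means over $|Z|=1$ of $u_i^4$, $Iu_1^3$, $Iu_2^3$ and $u_1^2u_2^2$ are, respectively,
\[
\tfrac38g^2,\qquad -\tfrac3{16}\kappa mg,\qquad \tfrac3{16}\kappa mg,\qquad \tfrac18g^2(2+\cos4\chi).
\]
Next, $H_3=2\Re(h_1Z^2\bar Z+h_3Z^3)$ with
\[
|h_1|=\tfrac A8g^{3/2}|\sin\chi|,\qquad |h_3|=\tfrac A{24}g^{3/2}|\sin3\chi| .
\]
We remove $H_3$ by conjugating with $\Phi_K$, where $K\circ R-K=H_3$. This adds $\frac12\{H_3,K\}$ to $H_4$. The mean of the added term is
\[
-\frac{3B}{\sin\alpha}\Bigl(|h_1|^2\cot\frac\alpha2+3|h_3|^2\cot\frac{3\alpha}2\Bigr).
\]
Add all the means, using $\sqrt g\cos\chi=\cos\frac\alpha2$ and $\sqrt g\sin\chi=m\sin\frac\alpha2$. The total is $\Theta/64$, where
\begin{multline}\label{Theta}
\Theta=-\kappa w(0)^3-4A\kappa mg+2A'g^2+A^2B\Bigl[|m|\Bigl(3g^2-\frac{m^2C(4-C)}2\Bigr)\\
-\frac{m^2}2\Bigl(3g^2+(4-C-g)^2\,\frac{1-C}{3-C}\Bigr)\Bigr].
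\end{multline}
Thus $\Omega(\nu_0)=0$ if and only if $\Theta=0$.

\begin{remark}
For the semi-disc, $\Theta=-2$. In the normalization of \cite{Li} (two returns, $J\approx3n$, $|Z|=4|a|$) this is the coefficient $-4\sqrt2/(9n^2)$ found there.
\end{remark}

\subsection{The zeros of $\Theta$}

Let $\beta<\pi/2$. By \eqref{major}, $\Theta$ is a rational function of $(T,\mu)$ with rational coefficients. Here $A'=0$, $m>0$, $\kappa=8T/(1+T^2)^2$ and $B=G/\mu$. This function does not vanish identically for any fixed $\mu\in(0,\frac12)$, since $\Theta/T\to-64(1+m)$ as $T\to0$. Nor does it for any fixed $T\in(0,1)$, since it equals $-\kappa w(0)^3$ at $\mu=\frac12$. So if $\Theta=0$ and one of $T,\mu$ is algebraic, then both are. By Lemma~\ref{arith}, at a zero of $\Theta$ both are transcendental.

Let $\beta>\pi/2$. Substituting \eqref{minor} and $A'=-96y\sin^9\beta$ in \eqref{Theta} gives
\[
\Theta=\frac{2\sin^9\beta}{(1+y)^4}\Bigl(\frac{16y(1+y)^2\,\Psi(y)}{3(8+9y)^3}-1\Bigr),
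\]
\[
\Psi(y)=972y^6+4455y^5+8100y^4+7002y^3+2514y^2-128 .
\]
Both $\Psi$ and $y(1+y)^2/(8+9y)^3$ increase on $(0,1)$. The fraction inside the parentheses is $0.80\ldots$ at $y=\frac3{10}$ and $1.25\ldots$ at $y=\frac13$. So $\Theta$ has exactly one zero, and it lies in $(\frac3{10},\frac13)$.

This zero is a root of an integer polynomial with leading coefficient $2^63^5$ and constant term $-2^9\cdot3$. A positive rational root would be $2^i3^j$ with $i\in\mathbb Z$ and $-5\le j\le1$. No such number lies in $(\frac3{10},\frac13)$. Hence $y$, and with it $\mu$, is irrational. Also $T^2=(1+y)/(1-y)<2$.

In summary, if $\Theta=0$, then $\mu$ is irrational, and
\begin{equation}\label{cases}
\text{either $T<1$ and $T$ is transcendental, or $1<T<\sqrt2$.}
\end{equation}

\subsection{The twist does not vanish identically}

Assume \eqref{cases}, and let $s_0=\min(\beta,\pi-\beta)$. For $s\in[s_0,\pi/2]$, start at $\zeta_*$. Follow $\varphi_1$ up to the angle $s$, then $\varphi_2$ up to $\pi-s$, then $\varphi_3$ up to $\pi$. By symmetry the first and third times are equal, and the path ends at $-\zeta_*$. Composing the flows for these three times, and then $-\mathrm{id}$, we get a map $\cM^s$ that fixes $\zeta_*$. It depends analytically on $s$. A homothety conjugates it to some $\cM_{\nu(s)}$, with $\nu(s_0)=\nu_0$.

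Let $L$ be the linear part at an elliptic fixed point, and express the twist as a multiple of the square of the invariant form $\det(u,Lu)$. It is then a rational function of the $3$-jet, regular where $\operatorname{tr}L\notin\{2,-1,-2\}$. Indeed, the equation for $K$ has determinant $(2-\operatorname{tr}L)^2(1+\operatorname{tr}L)^2$, and taking the mean of a quartic form only divides by powers of $4-(\operatorname{tr}L)^2$. By analytic continuation in $s$, it suffices to show that $\cM^{\pi/2}$ is elliptic, with trace different from $-1$ and with nonzero twist.

At $s=\pi/2$ the flow $\varphi_2$ is absent, and both junctions are of type (b). Let a tilde denote the value of a function of $\beta$ at $\pi/2-\beta$. Thus $\tilde T=(1-T)/(1+T)$. The junction at $t=\pi$ has $k=\kappa$ and $w=1+\cos\beta$. The junction at $t=\pi/2$ has $k=\tilde\kappa$ and $w=1+\sin\beta$. Both flow times are $h=G+\tilde G$. Put
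\[
D=2-\kappa h=\frac{2(T+3)(1+T^2)}{3(1+T)^3},\qquad \tilde D=2-\tilde\kappa h .
\]
In the linearized motion, let $\psi_n$ and $\tilde\psi_n$ be the successive values of $\psi$ at the two junctions. They satisfy
\[
\tilde\psi_n+\tilde\psi_{n-1}=D\psi_n,\qquad \psi_{n+1}+\psi_n=\tilde D\tilde\psi_n .
\]
So the trace is $D\tilde D-2$. With $\varrho=(1+T^2)/(1+T)<5/4$ we find
\[
D\tilde D=\tfrac29\varrho^2(5+\varrho)\in(0,4).
\]
The equation $D\tilde D=1$ would make $T$ algebraic and smaller than $1$, contrary to \eqref{cases}. So the fixed point is elliptic, with trace different from $-1$.

The squared amplitudes of $\psi_n$ and $\tilde\psi_n$ are in the ratio $\tilde D:D$. There is no cubic Hamiltonian. By (b), the twist is therefore a nonzero multiple of
\[
\kappa(1+\cos\beta)^3\tilde D^2+\tilde\kappa(1+\sin\beta)^3D^2 .
\]
In terms of $T$, this is a positive multiple of
\[
8T(T+2)^2-(T^2-1)(T+1)^2(T+3)^2 .
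\]
This is clearly positive for $T<1$. For $1<T<\sqrt2$ it is positive because $T^2-1<1$, $(T+1)^2<\frac92T$ and $(T+3)^2<\frac{16}9(T+2)^2$. \qed

\begin{thebibliography}{99}
\bibitem{AKN} V.~I. Arnold, V.~V. Kozlov and A.~I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.
\bibitem{Bo} P. Boyland, Dual billiards, twist maps and impact oscillators, \emph{Nonlinearity} 9 (1996), 1411--1438.
\bibitem{DD} J. De Simoi and D. Dolgopyat, Dynamics of some piecewise smooth Fermi--Ulam models, \emph{Chaos} 22 (2012); arXiv:1112.2400.
\bibitem{DF} D. Dolgopyat and B. Fayad, Unbounded orbits for semicircular outer billiard, \emph{Ann. Henri Poincar\'e} 10 (2009), 357--375.
\bibitem{Do} R. Douady, Th\`ese de troisi\`eme cycle, Universit\'e Paris 7, 1982.
\bibitem{GS} E. Gutkin and N. Sim\'anyi, Dual polygonal billiards and necklace dynamics, \emph{Comm. Math. Phys.} 143 (1992), 431--449.
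\bibitem{HLW} E. Hairer, C. Lubich and G. Wanner, \emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.
\bibitem{Li} Z. Li, Elliptic islands and zero measure escaping orbits in a class of outer billiards, arXiv:2506.18433 (2025).
\bibitem{Moe} R. Moeckel, Generic bifurcations of the twist coefficient, \emph{Ergodic Theory Dynam. Systems} 10 (1990), 185--195.
\bibitem{Mo62} J. Moser, On invariant curves of area-preserving mappings of an annulus, \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962), 1--20.
\bibitem{Mo73} J. Moser, \emph{Stable and Random Motions in Dynamical Systems}, Princeton University Press, 1973.
\bibitem{Sch} R.~E. Schwartz, \emph{Outer Billiards on Kites}, Princeton University Press, 2009.
\bibitem{So} A. Sorrentino, Unbounded orbits in $C^1$-generic centrally symmetric strictly convex outer billiards, arXiv:2610.06418 (2026).
\bibitem{VS} F. Vivaldi and A.~V. Shaidenko, Global stability of a class of discontinuous dual billiards, \emph{Comm. Math. Phys.} 110 (1987), 625--640.
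\bibitem{Zh} V. Zharnitsky, Instability in Fermi--Ulam ``ping-pong'' problem, \emph{Nonlinearity} 11 (1998), 1481--1487.
\end{thebibliography}
\end{document}
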